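\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ph}[1]{\langle #1\rangle}
\newcommand{\init}{\mathrm{in}}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\hocol}{hocol}
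\DeclareMathOperator{\Ph}{Ph}

\title{Polar decompositions of arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmaazouz and Helminck recover the homotopy type of a nearby fiber of a rational tropical manifold as a homotopy colimit of angle sets over its tropicalization. We remove the hypothesis on the family and strengthen the conclusion. Every projective variety over $\CC(t)$, however singular, has an embedding for which the homotopy colimit of the closed angle sets of the initial degenerations is \emph{homeomorphic} to the nearby fiber. The embedding can be chosen to refine any given one, and the homeomorphism respects any prescribed finite collection of subvarieties. This covers all quasi-projective varieties, and it gives a formula for the monodromy.

The embeddings are built from derivatives and polynomials of discriminant type. The main tool is a version of Thom's lemma for angles. We use neither resolution of singularities nor semistable reduction.
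\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A degenerating family of complex varieties in a torus leaves two kinds of data in the limit. The radii of the coordinates give the tropicalization, and their angles give the angle sets, or coamoebas, of the initial degenerations. Elmaazouz and Helminck \cite{EH} call a reconstruction of the nearby fiber from these two pieces a \emph{polar decomposition}. They obtain one, up to homotopy, for \emph{rational tropical manifolds}, where every initial degeneration is a Kummer covering of a linear space \cite[Theorem 1.3]{EH}. This is a strong condition on the family. It excludes all singular varieties, and even the constant family on a general curve of genus three (Example~\ref{exa:curve}).

In this paper we show that no condition on the family is needed, and that the reconstruction is exact:
\[
\boxed{\text{Nearby fiber of any projective family}}\quad\cong\quad
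\boxed{\text{Angle sets glued over the tropicalization}}.
\]
For this we have to add coordinates, and this cannot be avoided.

\begin{example}\label{exa:intro}
The variety $V((x-1)(x-2))\subset\CC^\times$ is smooth and has two points, but its angle set has only one. If we add the derivative $2x-3$ as a coordinate, then the two points get opposite angles. We will see that derivatives restore the lost topology in general, once they are combined with a suitable elimination procedure.
\end{example}

\subsection{Summary of the main results}

We prove three theorems, which are stated in Sections~\ref{sec:introA}--\ref{sec:introC}.
\begin{enumerate}
\item Theorem~\ref{thm:A} gives a polar decomposition, up to homeomorphism, for every one-parameter family of projective varieties.
\item Theorem~\ref{thm:B} describes an explicit class of embeddings for which this holds.
\item Theorem~\ref{thm:C} shows that for these embeddings over $\CC$, the angle map of every stratum is a homotopy equivalence, as it is for linear spaces.
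\end{enumerate}

\subsection{Polar decompositions}\label{sec:introA}

Let $K\supset\CC(t)$ be the field of convergent Laurent series, and let $X\subset\PP^n_K$ be a closed subvariety, possibly singular or reducible. For small $t\neq0$ we have a complex variety $X_t$. The \emph{strata} of $X$ are its intersections with the torus orbits $O$ of $\PP^n$. A \emph{coordinate subvariety} is a closed subvariety of $X$ cut out by monomials.

The radial part of $X$ is the extended tropicalization $\trop(X)=\bigsqcup_O\trop(X\cap O)$. We view it as a subset of the simplex $\PP^n(\RR_{\geq0})$ through $w\mapsto e^{-w}$. For $w\in\trop(X\cap O)$, the angular part $\Theta_w$ is the closure of the angle set of $\init_w(X\cap O)$ in the compact torus of $O$. Together they form the \emph{phase tropical variety}
\[
\Ph(X):=\bigcup_{w\in\trop(X)}e^{-w}\,\Theta_w\ \subset\ \PP^n(\CC).
\]
A finite regular CW structure $\Sigma$ on $\trop(X)$ is \emph{admissible} if every open cell $\tau$ lies in one orbit and the initial degeneration is constant on it. We then write $\Theta_\tau$ for the angular part over $\tau$, and $\mathscr{P}(\Sigma)$ for the poset of cells, with an arrow $\tau\to\tau'$ when $\tau\geq\tau'$.

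Finally, a second embedding of $X$ \emph{refines} a first one if every standard affine chart of the first is also a standard affine chart of the second, and the old coordinates on it are among the new ones.

\begin{maintheorem}\label{thm:A}
Let $X\subset\PP^N_K$ be any closed subvariety, and let $D_1,\dots,D_r\subset X$ be closed subvarieties. There is a closed embedding $X\subset\PP^n_K$ that refines the given one, in which the $D_j$ are coordinate subvarieties, and for which the following hold for all small $t\neq0$.
\begin{enumerate}
\item Admissible cell structures exist. For each such $\Sigma$, the spaces $\Theta_\tau$ and the coordinate projections between them form a functor $\F_\Theta\colon\mathscr{P}(\Sigma)\to\mathrm{Top}$, and there are homeomorphisms
\[
\hocol(\F_\Theta)\ \cong\ \Ph(X)\ \cong\ X_t .
\]
The second one preserves torus orbits and maps $\Ph(D_j)$ onto $D_{j,t}$.
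\item If $D\subset X$ is a coordinate subvariety, then the homotopy colimit of $\F_\Theta$ over the cells not contained in $\trop(D)$ is homotopy equivalent to $X_t\setminus D_t$.
\item The family $X_t$ over a small circle $|t|=\mathrm{const}$ is isomorphic, as a bundle, to the mapping torus of the homeomorphism of $\Ph(X)$ given in each coordinate by $y\mapsto|y|^{-2\pi\ii}\,y$.
\end{enumerate}
\end{maintheorem}

Part (2) is the conclusion of \cite[Theorem 1.3]{EH}, now for every quasi-projective family. Our functor is the canonical one that is used in \cite[Section 5.3]{EH} for complete intersections, so no homotopy inverses have to be chosen. The theorem says that good embeddings are cofinal. It is not true that all sufficiently fine embeddings are good, see Example~\ref{exa:sharp}.

\subsection{Thom systems}\label{sec:introB}

Viro's dequantization is the homeomorphism $\delta_h(z)=|z|^{h-1}z$ of $\CC$, for $h>0$. We apply it to the coordinates of $X_t$, with $|t|=e^{-1/h}$, and let $h$ tend to $0$. An embedding is \emph{polar} if the resulting family, including its limit at $h=0$, is trivial in the direction of $h$, compatibly with torus orbits (Definition~\ref{def:polar}). We show in Section~\ref{sec:dequantization} that every polar embedding satisfies (1)--(3) above.

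A \emph{Thom system} is a finite set of forms in $x_0,\dots,x_N$, arranged in levels according to the last variable that occurs. Each level is closed under differentiation in its last variable, and certain symmetric functions of its roots must appear in the levels below (Definition~\ref{def:thom}).

\begin{maintheorem}\label{thm:B}
The embedding of $\PP^N_K$ into a weighted projective space given by a Thom system is polar. After a linear change of variables over $\CC$, every finite set of nonconstant forms over $K$ is contained, up to scalars, in a Thom system.
\end{maintheorem}

The proof is an induction on the number of variables. Thom's lemma says that the signs of a real polynomial and all its derivatives cut out an interval. We prove that the limiting angles and valuations of a complex polynomial and all its derivatives cut out a convex set (Lemma~\ref{lem:thom}). By Moore's theorem, the dequantization of each line in the direction of the last variable is then again a plane. The lower levels force these planes to vary continuously, so they form a bundle, and we trivialize this bundle together with its marked points.

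\subsection{Angle sets}\label{sec:introC}

By \cite[Theorem 1.2]{EH}, the angle map of a Kummer covering of a linear space is a homotopy equivalence onto its image. The same is true for all strata of our embeddings over $\CC$.

\begin{maintheorem}\label{thm:C}
If $X$ and the $D_j$ are defined over $\CC$, then the embedding in Theorem~\ref{thm:A} can be chosen over $\CC$. Let $V$ be a stratum of any polar embedding over $\CC$, or a Kummer covering of such a stratum, with angle set $\Theta$. Then $\ang\colon V\to\Theta$ and the inclusion $\Theta\subset\overline\Theta$ are homotopy equivalences.
\end{maintheorem}

\subsection{Context and related work}

\subsubsection{Phase tropical varieties}
These spaces go back to Mikhalkin and Viro \cite{Mik,Vir}, and Nisse and Sottile \cite{NS} described them in terms of initial degenerations. For hypersurfaces given by a triangulation of the Newton polytope, Kerr and Zharkov \cite{KZ} proved Viro's conjecture that the phase tropical variety is homeomorphic to the complex one, and they described the monodromy. See also \cite{KN,RZ}. The closest work to ours is \cite{EH}, which treats all codimensions up to homotopy. These results all need initial degenerations that are linear up to a finite covering. The general principle that phases should restore the topology is discussed in \cite{BS}.

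\subsubsection{Re-embeddings}
Adding coordinates is a familiar device on the radial side. Payne \cite{Pay} recovers the Berkovich space as the limit of all tropicalizations, and Gubler, Rabinoff and Werner \cite{GRW} represent a skeleton faithfully in a single one. Theorem~\ref{thm:A} is a counterpart for the complex fiber.

\subsubsection{Sources of the method}
Thom systems are modeled on the stratifying families of real algebraic geometry \cite[Section 9.1]{BCR}. Derivatives play a similar role in cell decompositions over valued fields \cite{Pas}, and Lemma~\ref{lem:thom} is close in spirit to Voorhoeve's Rolle theorem for arguments \cite{Voo}. Lifting a trivialization one variable at a time is the method of Zariski equisingularity, and Lemma~\ref{lem:transport} is a form of Varchenko's covering isotopy argument \cite{Var}. The coordinate in Section~\ref{sec:monotone} follows Minty's parametrization of monotone operators \cite{Min}.

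\subsubsection{Scope}
Unlike \cite{EH} and \cite{KZ}, we do not work in a prescribed embedding, so Theorem~\ref{thm:A} does not contain their statements about that embedding. Our angle sets are semialgebraic but in general not polyhedral, and we do not try to minimize the number of coordinates (see Remark~\ref{rem:size}).

\subsection{Outline}

Section~\ref{sec:dequantization} relates dequantization to the angle functor. Section~\ref{sec:one} treats families of polynomials in one variable and is the core of the paper. We prove Theorem~\ref{thm:B} in Section~\ref{sec:thom}, and Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains examples.

\subsection{Notation and conventions}

\begin{enumerate}
\item We write $\ii=\sqrt{-1}$ and $\ang(z)=z/|z|$. We set $\delta_h(0)=0$ and always take $h\leq1$. The map $\delta_h$ is multiplicative, and $|\delta_h(u+v)|\leq|\delta_h(u)|+|\delta_h(v)|$. It acts coordinatewise on tori and weighted projective spaces, and it commutes with monomial maps.
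\item We suppress the indices of sequences. Given sequences $h\to0$ and $u$, we write $\ph{u}:=\lim\delta_h(u)$ if this limit exists in $\CC$. We call it the \emph{phase} of $u$.
\item Initial degenerations are taken in the minimum convention, as in \cite{MS}.
\item The homotopy colimit of a poset diagram $\F$ is the usual quotient of $\bigsqcup_{\tau_0<\dots<\tau_k}\Delta^k\times\F(\tau_k)$, see \cite[Section 3.1]{EH}. Each of its points has a unique representative whose barycentric coordinates are all positive.
\end{enumerate}

\section{Dequantization and the angle functor}\label{sec:dequantization}

In this section we define polar embeddings, and we show that they give polar decompositions. We start with three rules for phases.

\begin{lemma}\label{lem:rules}
Let $u$ and $v$ be sequences such that $\ph v$ exists.
\begin{enumerate}
\item[(a)] If $u/v\to\lambda\in\CC^\times$, then $\ph u=\ang(\lambda)\ph v$.
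\item[(b)] Suppose that $\ph u$ exists. If $|\ph u|<|\ph v|$, then $u/v\to0$. If $u/v$ is bounded, then $|\ph u|\leq|\ph v|$.
\item[(c)] If $\ph u=0$, then $\ph{u+v}=\ph v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $\delta_h(u)=\delta_h(u/v)\,\delta_h(v)$. Part (c) follows from subadditivity if $\ph v=0$, and from (b) and (a) otherwise.
\end{proof}

\subsection{Polar embeddings}

Fix a small $\epsilon>0$ and let $P=S^1\times[0,\epsilon]$. To $(\zeta,h)\in P$ with $h>0$ we associate $t=\zeta e^{-1/h}$. Let $c=c_0t^k+\cdots\in K^\times$. For $\epsilon$ small, $\delta_h(c(t))$ extends to a continuous nowhere zero function on $P$, with value $\ang(c_0)\zeta^ke^{-k}$ at $h=0$. Only finitely many elements of $K$ occur in any argument below, and we take $\epsilon$ small enough for all of them.

\begin{definition}\label{def:polar}
Let $Y$ be a weighted projective space and let $X\subset Y_K$ be a closed subvariety. We write $\W=\W(X)$ for the closure in $P\times Y(\CC)$ of
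\[
\{(\zeta,h,\delta_h(x)):\ h>0,\ x\in X_t\},
\]
and $\W^0$ for its part with $h=0$. The embedding is \emph{polar} if, for small $\epsilon$, there is a homeomorphism $\Phi\colon\W^0\times[0,\epsilon]\to\W$ over $P$ that is the identity on $\W^0$, and such that each path $\Phi(\{p\}\times[0,\epsilon])$ stays in one torus orbit of $Y$.
\end{definition}

The closure only adds points with $h=0$. For $h>0$, the fiber of $\W$ over $(\zeta,h)$ is thus a copy of $X_t$. If $X$ is polar, then so is each of its coordinate subvarieties, since we can restrict $\Phi$.

The next lemma identifies the limit inside one orbit. It is a version for Hausdorff limits of the description in \cite{NS}.

\begin{lemma}\label{lem:limit}
Let $V$ be a closed subvariety of a split torus $T$ over $K$, and let $\alpha\in\RR$. Consider sequences $x\in V_t$ with $t=e^{\ii\beta-1/h}$ and $(\beta,h)\to(\alpha,0)$. The set of limits of $\delta_h(x)$ in $T(\CC)$ is $\bigcup_we^{(\ii\alpha-1)w}\,\Theta_w$, where $\Theta_w$ is the closure of $\ang(\init_wV)$.
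\end{lemma}

\begin{proof}
For real $w$ put $t^w=e^{(\ii\beta-1/h)w}$, so that $\delta_h(t^w)=e^{(\ii\beta-1)w}$.

Let $w$ be rational and $y\in\init_wV$. The field of convergent Puiseux series is algebraically closed, so $y$ lifts to a point $x=t^w(y+o(1))$ of $V$ over this field \cite[Proposition 3.2.11]{MS}. Then $\delta_h(x)\to e^{(\ii\alpha-1)w}\ang(y)$. The set of limits is closed. Moreover, $\trop(V)$ is a finite union of relatively open rational polyhedra on which $\init_wV$ is constant \cite[Section 2.5]{MS}, and rational points are dense in each of them. This proves one inclusion.

Conversely, suppose that $\delta_h(x)\to e^{(\ii\alpha-1)w}\theta$ with $\theta$ in the compact torus, and let $y=t^{-w}x$. Then $\ang(y)\to\theta$, and all coordinates of $y$ have size $|t|^{o(1)}$. Choose equations of $V$ whose initial forms $g_1,\dots,g_r$ cut out $\init_wV$. Evaluating these equations at $x$ shows that $g:=\sum|g_j|$ satisfies $g(y)\leq|t|^c$ for some $c>0$. If $\theta\notin\Theta_w$, choose a closed semialgebraic neighborhood $\Omega$ of $\theta$ that is disjoint from $\Theta_w$. Then $1/g$ is a continuous semialgebraic function on $\ang^{-1}(\Omega)$, which is closed in the affine space with coordinates $y_j^{\pm1}$. Such a function grows at most polynomially \cite[Proposition 2.6.2]{BCR}. Hence $g(y)\geq|t|^{o(1)}$, a contradiction.
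\end{proof}

\subsection{The homotopy colimit}

\begin{proposition}\label{prop:hocol}
Every polar embedding $X\subset\PP^n_K$ satisfies statements \textup{(1)--(3)} of Theorem~\ref{thm:A}, for any coordinate subvarieties $D_j$.
\end{proposition}

\begin{proof}
Let $\mu_\alpha$ be the homeomorphism of $\PP^n(\CC)$ given in each coordinate by $y\mapsto|y|^{-\ii\alpha}y$ and $0\mapsto0$. Every point of $\W^0$ is the endpoint of a path in $\W$ that stays in one orbit. We can therefore apply Lemma~\ref{lem:limit} to each stratum, and we find that the fiber of $\W^0$ over $\zeta=e^{\ii\alpha}$ is $\mu_\alpha(\Ph(X))$. Thus $\Ph(X)$ is compact, and $\W^0$ is the mapping torus of $\mu_{2\pi}$ on $\Ph(X)$. The trivialization $\Phi$ now gives (3) and the orbit-preserving homeomorphism $\Ph(X)\cong X_t$. The same argument applies to the $D_j$.

The set $\trop(X)$ is the image of $\Ph(X)$ under $y\mapsto|y|$, so it is compact. The map $w\mapsto e^{-w}$ sends rational polyhedra to semialgebraic sets. A semialgebraic triangulation \cite[Theorem 9.2.1]{BCR} therefore gives an admissible cell structure.

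Let $\Sigma$ be admissible and let $\tau\geq\tau'$. The orbit of $\tau'$ lies in the closure of the orbit of $\tau$, so forgetting coordinates defines a map $\pi$ between their compact tori. Let $\theta\in\Theta_\tau$, and let $r\in\tau$ tend to $r'\in\tau'$. Then $r\theta\to r'\pi(\theta)$. Since $\Ph(X)$ is closed, we get $\pi(\theta)\in\Theta_{\tau'}$. Hence $\F_\Theta$ is a functor.

As $\Sigma$ is regular, there is a homeomorphism $\beta$ from the order complex of $\mathscr{P}(\Sigma)$ to $\trop(X)$ that maps each open simplex $(\tau_0<\dots<\tau_k)$ into the open cell $\tau_k$. The maps $(u,\theta)\mapsto\beta(u)\theta$ on the spaces $\Delta^k\times\Theta_{\tau_k}$ descend to a continuous map $\hocol(\F_\Theta)\to\Ph(X)$. It is bijective, as one sees on representatives with positive barycentric coordinates. Its source is compact, so it is a homeomorphism. This proves (1).

For (2), note that the cells in $\trop(D)$ form an initial segment of every chain. The space $X_t\setminus D_t$ corresponds to the points whose barycentric coordinates are not supported on this segment. We scale the coordinates on the segment down to zero, renormalize, and keep $\theta$ fixed. This is a deformation retraction onto the homotopy colimit over the remaining cells.
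\end{proof}

\section{Polynomials in one variable}\label{sec:one}

In this section we dequantize a family of affine lines, embedded by polynomials that are closed under differentiation. The goal is Proposition~\ref{prop:bundle}, which says that the result is a bundle of planes.

\subsection{Thom's lemma for angles}

\begin{lemma}\label{lem:thom}
Let $F$ be a sequence of monic polynomials of fixed degree $m\geq1$. Let $z_0$ and $z_1$ be sequences with
\[
\ph{F^{(k)}(z_0)}=\ph{F^{(k)}(z_1)}=\xi_k\qquad\text{for }0\leq k<m.
\]
Then $\ph{F^{(k)}(z)}=\xi_k$ for all such $k$ and every sequence $z$ on the segments $[z_0,z_1]$.
\end{lemma}

\begin{proof}
We use descending induction on $k$, starting from $F^{(m)}=m!$ and $\xi_m=1$. Let $G=F^{(k)}$. The inductive hypothesis holds for every sequence on the segments, so $\delta_h(G')\to\xi_{k+1}$ uniformly on them.

Suppose that $\xi_{k+1}=0$. The sequence $|z_1-z_0|^h$ is bounded, because $m!\,(z_1-z_0)$ is the difference of the values of $F^{(m-1)}$ at $z_1$ and $z_0$. Since $|G(z)-G(z_0)|\leq|z_1-z_0|\max|G'|$, we get $\ph{G(z)-G(z_0)}=0$. We conclude by Lemma~\ref{lem:rules}(c).

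Suppose that $\xi_{k+1}\neq0$. We may assume that $z\neq z_0,z_1$. The angle of $G'$ tends to $\ang(\xi_{k+1})$ uniformly on the segments. By integrating $G'$, we see that $G(z)-G(z_0)$, $G(z_1)-G(z)$ and $G(z_1)-G(z_0)$ are nonzero and have the same angle up to $o(1)$. Hence
\[
G(z)=\lambda G(z_0)+\mu G(z_1),\qquad\lambda+\mu=1,\qquad\ang(\lambda)\to1,\quad\ang(\mu)\to1.
\]
In particular $|\lambda|+|\mu|\to1$, so eventually $|G(z)|\leq2\max_j|G(z_j)|$. This settles the case $\xi_k=0$. If $\xi_k\neq0$, then the angles of both summands tend to $\ang(\xi_k)$. So does the angle of $G(z)$, and eventually $|G(z)|\geq\frac12\min_j|G(z_j)|$. Thus $\ph{G(z)}=\xi_k$.
\end{proof}

\subsection{Families of lines}

\begin{definition}[Eliminants]
Consider a monic polynomial with roots $a_1,\dots,a_m$, and put $M=m(m-1)$. Let $c_k$ be the $k$-th elementary symmetric function of the $M$ differences $a_p-a_q$ with $p\neq q$, and let $c_0=1$. The \emph{eliminants} of the polynomial are $c_1,\dots,c_M$ and
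\[
c_k^{\,l-j}-\omega\,c_j^{\,l-k}c_l^{\,k-j},\qquad0\leq j<k<l\leq M,\quad\omega\in\{1,\ii\}.
\]
They are symmetric and homogeneous in the roots, hence polynomials in the coefficients.
\end{definition}

For the rest of this section, $B$ is a topological manifold with boundary, and $h\colon B\to[0,1]$ is a continuous function whose zero set $B^0$ lies in $\partial B$. We put $B^+=B\setminus B^0$. We fix a finite set $\G$ of nonconstant monic polynomials in $z$ whose coefficients are continuous functions on $B^+$, and we assume the following.
\begin{enumerate}
\item[(H1)] We have $z\in\G$, and $F'/\deg F\in\G$ for every $F\in\G$ of degree at least $2$.
\item[(H2)] For every eliminant $c$ of $\prod_{F\in\G}F$, the function $\delta_h(c)$ extends continuously to $B$.
\end{enumerate}
Let $E$ be the closure in $B\times\CC^{\G}$ of the set of points $(b,(\delta_h(F_b(z)))_{F\in\G})$ with $b\in B^+$ and $z\in\CC$. We write $y_F$ for the coordinates of $\CC^{\G}$.

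A \emph{multisection} of degree $d$ of a bundle is a continuous choice of an unordered $d$-tuple in every fiber. Its \emph{spread} at a point of the base is the number of ordered pairs of unequal entries.

\begin{proposition}\label{prop:bundle}
The map $E\to B$ is a locally trivial bundle with fiber $\CC$. The roots of each $F\in\G$ extend from $B^+$ to a multisection $A_F$ of $E$ with support $\{y_F=0\}$. The spread of $A=\sum_FA_F$ at $b$ is the largest $k$ with $\delta_h(c_k)(b)\neq0$.
\end{proposition}

\subsection{Shapes}

We index the roots of $\prod F$ by a set $J=\bigsqcup_FJ_F$ of size $m$, where $J_F$ indexes the roots of $F$. Every difference of two roots has modulus at most $2\max_{k\geq1}|c_k|^{1/k}$, and $0$ is a root. By (H2), the numbers $\delta_h(a_j)$ are thus bounded near every point of $B$.

\begin{definition}
An \emph{approach} to $b\in B^0$ is a sequence in $B^+$ that tends to $b$, together with a labeling of the roots, such that the limits
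\[
\gamma_{pq}=\ph{a_p-a_q}\in\CC,\qquad R_{pqr}=\lim\frac{a_p-a_q}{a_p-a_r}\in\CC\cup\{\infty\}
\]
exist, the latter whenever $\gamma_{pr}\neq0$. These limits form the \emph{shape} of the approach.
\end{definition}

Every sequence in $B^+$ that tends to $b$ has a subsequence that is an approach.

\begin{lemma}\label{lem:finite}
The approaches to a point $b\in B^0$ have only finitely many shapes. For each of them, the number of pairs $(p,q)$ with $\gamma_{pq}\neq0$ is the largest $k$ with $\delta_h(c_k)(b)\neq0$.
\end{lemma}

\begin{proof}
Passing to a subsequence does not change the shape. We may thus list the differences in a fixed order $d_1,\dots,d_M$ with $|d_1|\geq\dots\geq|d_M|$. Let $d_1,\dots,d_s$ be those with nonzero phase. We may assume that $d_k/d_l$ converges whenever $l\leq s$ and $k\geq l$. By Lemma~\ref{lem:rules}(b), the limit is $0$ if $k>s$. We cut $\{1,\dots,s\}$ into maximal intervals on which these limits are nonzero. There are finitely many possibilities for the order and the intervals.

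Let $\{j+1,\dots,l\}$ be one of the intervals. For $j\leq k\leq l$ we have
\begin{equation}\label{eq:block}
c_k=d_1\cdots d_j\,\big(e_{k-j}(d_{j+1},\dots,d_l)+o(|d_l|^{k-j})\big),
\end{equation}
where $e_{k-j}$ is the elementary symmetric function. Indeed, a term of $c_k$ that omits one of $d_1,\dots,d_j$, or that involves an index beyond $l$, is $o(|d_1\cdots d_k|)$. In particular $\ph{c_j}$ and $\ph{c_l}$ are nonzero, and so is $\ph{c_s}$. For $k>s$, every term of $c_k$ has phase zero, so $\ph{c_k}=0$. This proves the second claim.

Choose $\rho$ with $\rho^{\,l-j}=c_l/c_j$. After passing to a subsequence, $\ph\rho$ exists and $d_k/\rho\to\eta_k\in\CC^\times$ for $j<k\leq l$. There are finitely many possibilities for $\ph\rho$, since its $(l-j)$-th power $\ph{c_l}/\ph{c_j}$ depends only on $b$. By \eqref{eq:block} we have $e_{l-j}(\eta)=1$, and for $j<k<l$,
\[
e_{k-j}(\eta)^{\,l-j}=\lambda:=\lim u/v,\qquad u=c_k^{\,l-j},\quad v=c_j^{\,l-k}c_l^{\,k-j}.
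\]
If $\lambda\notin\{0,1,\ii\}$, then Lemma~\ref{lem:rules}(a) gives $\ang(\lambda-\omega)=\ph{u-\omega v}/\ph v$ for $\omega=0,1,\ii$. By (H2), the right side depends only on $b$. Three rays that start at non-collinear points have at most one point in common, so there are at most four possibilities for $\lambda$. Hence there are finitely many for the $\eta_k$.

These data determine the shape. We have $\ph{d_k}=\ang(\eta_k)\ph\rho$ for $k\leq s$, and each ratio in the shape is $0$, $\infty$ or a ratio of two $\eta$'s from the same interval.
\end{proof}

\begin{lemma}\label{lem:transfer}
Consider two approaches with the same shape, with parameters $(h,a_j)$ and $(h',a'_j)$. Suppose that $z$ is a sequence such that $\xi_j=\ph{z-a_j}$ exists for all $j$ along the first. Then there is a sequence $z'$ with $\ph{z'-a'_j}=\xi_j$ for all $j$ along the second.
\end{lemma}

\begin{proof}
After passing to a subsequence of the first approach, there is a fixed index $p$ such that $a_p$ is a root nearest to $z$. If $\xi_p=0$, then $\xi_j=\gamma_{pj}$ by Lemma~\ref{lem:rules}(c), and we take $z'=a'_p$.

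Let $\xi_p\neq0$. We may assume that the limits $u_j=\lim(a_p-a_j)/(z-a_p)\in\CC\cup\{\infty\}$ exist. By the choice of $p$ we have $|1+u_j|\geq1$. Lemma~\ref{lem:rules}(a) gives
\[
\xi_j=\ang(1+u_j)\,\xi_p\quad\text{if }u_j\neq\infty,\qquad\xi_j=\gamma_{pj}\quad\text{if }u_j=\infty.
\]
It therefore suffices to find a $z'$ with the same $\xi_p$ and the same $u_j$. By Lemma~\ref{lem:rules}(b), we have $|\gamma_{pj}|\leq|\xi_p|$ if $u_j=0$, and $|\gamma_{pj}|\geq|\xi_p|>0$ otherwise.

Suppose that $u_r\in\CC^\times$ for some $r$. We take $z'=a'_p+(a'_p-a'_r)/u_r$. Then $\ph{z'-a'_p}=\gamma_{pr}/\ang(u_r)=\xi_p$, and $(a'_p-a'_j)/(z'-a'_p)$ tends to $u_rR_{pjr}=u_j$.

Otherwise every $u_j$ is $0$ or $\infty$. Put
\[
\alpha=\max_{u_j=0}|a'_p-a'_j|,\qquad\beta=\min_{u_r=\infty}|a'_p-a'_r|,
\]
with $\beta=\infty$ if there is no such $r$. For these indices $R_{pjr}=0$, so $\alpha/\beta\to0$. We also have $\lim\alpha^{h'}\leq|\xi_p|\leq\lim\beta^{h'}$. Let $L=\min(1/h',\sqrt{\beta/\alpha})$. Then $L\to\infty$, $L^{h'}\to1$ and $L\alpha\leq\beta/L$. Let $\rho$ be the point of $[L\alpha,\beta/L]$ nearest to $|\xi_p|^{1/h'}$. Then $\rho^{h'}\to|\xi_p|$, $\alpha/\rho\to0$ and $\beta/\rho\to\infty$. We can thus take $z'=a'_p+\rho\ang(\xi_p)$.
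\end{proof}

\subsection{A monotone coordinate}\label{sec:monotone}

For $b\in B^+$ we define
\[
Z_b\colon\CC\to\CC,\qquad Z_b(z)=\sum_{j\in J}\delta_h(z-a_j).
\]
This is the gradient of the strictly convex, superlinear function $\sum_j|z-a_j|^{1+h}/(1+h)$, so it is a homeomorphism. Its injectivity survives in the limit, in the following sense.

\begin{lemma}\label{lem:monotone}
Suppose that $\xi_j=\ph{z-a_j}$ and $\xi'_j=\ph{z'-a_j}$ exist for all $j$ along one approach. If $\sum\xi_j=\sum\xi'_j$, then $\xi_j=\xi'_j$ for all $j$.
\end{lemma}

\begin{proof}
After passing to a subsequence, we may assume that $z\neq z'$ and that $\ang(z-z')$ converges. By rotating, we may assume that $z-z'$ is real and positive. It suffices to show that $\operatorname{Re}\xi_j\geq\operatorname{Re}\xi'_j$, with equality only if $\xi_j=\xi'_j$.

Put $u=z-a_j$ and $u'=z'-a_j$, so that $u-u'>0$. If $|\xi_j|>|\xi'_j|$, then $u'/u\to0$. Hence $\xi_j=|\xi_j|$, and the inequality is strict. If $|\xi_j|<|\xi'_j|$, then $\xi'_j=-|\xi'_j|$ in the same way. If $|\xi_j|=|\xi'_j|\neq0$, we use that $u$ lies to the right of $u'$ on a horizontal line. This gives $\operatorname{Re}\ang(u)\geq\operatorname{Re}\ang(u')$. Both angles lie in the closed upper half circle, or both in the closed lower one, and $\operatorname{Re}$ is injective on each of these. Passing to the limit proves the claim. The case $\xi_j=\xi'_j=0$ is trivial.
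\end{proof}

We will use the following observation twice. Suppose that a continuous map from $B^+$, or from $B^+\times\CC$, to a Euclidean space is bounded near each point over $B^0$ and has finitely many cluster values there. Then it extends continuously over $B^0$. Indeed, $B^0\subset\partial B$, so each such point has arbitrarily small neighborhoods whose parts over $B^+$ are connected. The set of cluster values is therefore connected, hence a single point.

\begin{lemma}\label{lem:psi}
The formula $\Psi(b,Z_b(z))=(b,(\delta_h(F_b(z)))_F)$ defines a homeomorphism $B^+\times\CC\to E|_{B^+}$, which extends to a proper continuous surjection $\Psi\colon B\times\CC\to E$. For every $y\in E$ over $b\in B$, the fiber $\Psi^{-1}(y)$ is a connected subset of $\{b\}\times\CC$ that does not separate this plane.
\end{lemma}

\begin{proof}
Locally on $B$ we have $|Z_b(z)|\leq m|z|^h+\mathrm{const}$. Conversely, if $|z|^h\to\infty$ while $b$ converges in $B$, then $a_j/z\to0$ and $Z_b(z)/\delta_h(z)\to m$. Thus, locally on $B$, the function $Z_b(z)$ is bounded if and only if $\delta_h(z)$ is. It follows that $(b,z)\mapsto(b,Z_b(z))$ is a proper continuous bijection of $B^+\times\CC$. Since $z\in\G$, this gives the first claim.

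Consider a sequence in $B^+\times\CC$ that tends to $(b,Z)\in B^0\times\CC$, with corresponding points $z$. After passing to a subsequence, it lies over an approach and all $\xi_j=\ph{z-a_j}$ exist. Then $\sum\xi_j=Z$, and the coordinate $y_F$ of $\Psi$ tends to $\prod_{j\in J_F}\xi_j$. By Lemmas~\ref{lem:transfer} and~\ref{lem:monotone}, the $\xi_j$ are determined by $Z$ and the shape. By Lemma~\ref{lem:finite}, $\Psi$ thus has finitely many cluster values at $(b,Z)$, so it extends continuously. The bound $|Z|\leq m|y_z|+\mathrm{const}$ passes to $B^0$, so $\Psi$ is proper. Its image is then closed, and equals $E$.

For the last claim we may assume that $b\in B^0$. Let $C\subset\CC$ be the fiber over $y$, which is compact. We fix an approach $b'\to b$. By (H1), Lemma~\ref{lem:thom} applies to all $F\in\G$. It shows the following: if $z_0,z_1\in Z_{b'}^{-1}(C)$ and $z\in[z_0,z_1]$, then $\Psi(b',Z_{b'}(z))\to y$.

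Take two points of $C$, with preimages $z_0$ and $z_1$ under $Z_{b'}$. The arcs $Z_{b'}([z_0,z_1])$ are uniformly bounded, so a subsequence has a Hausdorff limit. This limit is a connected subset of $C$ that contains both points. Hence $C$ is connected.

Finally, suppose that $Z$ lies in a bounded component of $\CC\setminus C$. Then $z=Z_{b'}^{-1}(Z)$ lies in a bounded component of $\CC\setminus Z_{b'}^{-1}(C)$. The horizontal line through $z$ thus meets $Z_{b'}^{-1}(C)$ on both sides of $z$. We obtain $\Psi(b,Z)=y$, so $Z\in C$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bundle}}

We recall two classical results.

\begin{theorem}[Moore \cite{Moo}, Youngs \cite{You}; see also {\cite[Section 25]{Dav}}]\label{thm:moore}
Let $g\colon S^2\to Q$ be a continuous surjection onto a metric space with more than one point. Suppose that every fiber of $g$ is connected and has connected complement. Then $g$ is a uniform limit of homeomorphisms $S^2\to Q$.
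\end{theorem}

A map of compact metric spaces is \emph{completely regular} if, for every $b$ in the target and every $\eta>0$, the fiber over each point close enough to $b$ is the image of the fiber over $b$ under a homeomorphism that moves points by less than $\eta$.

\begin{theorem}[Dyer--Hamstrom \cite{DH,HD}]\label{thm:DH}
A completely regular map of compact metric spaces, with finite-dimensional target and all fibers homeomorphic to $S^2$, is a locally trivial bundle.
\end{theorem}

This is proved in \cite{DH} for any compact fiber whose homeomorphism group is locally contractible, and \cite{HD} shows that compact surfaces have this property.

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
We work over a compact neighborhood in $B$. Add one point at infinity to $\CC$ and to $\CC^{\G}$, and give the latter a spherical metric. Since $\Psi$ is proper, it extends to a continuous family of surjections $\Psi_b\colon S^2\to E_b\cup\{\infty\}$. By Lemma~\ref{lem:psi} and Theorem~\ref{thm:moore}, each $\Psi_b$ is within $\eta/3$ of a homeomorphism $g_b$. If $b'$ is so close to $b$ that $\Psi_{b'}$ is within $\eta/3$ of $\Psi_b$, then $g_{b'}g_b^{-1}$ moves points by less than $\eta$. By Theorem~\ref{thm:DH}, we obtain a sphere bundle. Locally we can make the section at infinity constant by a family of rotations. Removing it shows that $E\to B$ is a bundle with fiber $\CC$.

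Next consider the unordered tuple $(Z_b(a_p))_{p\in J_F}$, a point of $\mathrm{Sym}^{\deg F}\CC\cong\CC^{\deg F}$. Along an approach, $Z_b(a_p)\to\sum_j\gamma_{pj}$. By Lemma~\ref{lem:finite}, the tuple has finitely many cluster values at each point of $B^0$, so it extends continuously to $B$. We let $A_F$ be its image under $\Psi$. The remaining claims are clear over $B^+$, so let $b\in B^0$.

Along any approach to $b$, the entry of $A(b)$ indexed by $p$ has coordinates $y_G=\prod_{j\in J_G}\gamma_{pj}$. Hence $y_F$ vanishes on $A_F$. Conversely, every point of $E_b$ is a limit along an approach for which all $\ph{z-a_j}$ exist. If $y_F=0$ at this point, then $\ph{z-a_p}=0$ for some $p\in J_F$. This gives $\ph{z-a_j}=\gamma_{pj}$ for all $j$, so the point lies in $A_F(b)$.

To find the spread, it suffices by Lemma~\ref{lem:finite} to show that the entries indexed by $p$ and $q$ agree if and only if $\gamma_{pq}=0$. If $\gamma_{pq}=0$, then $\gamma_{pj}=\gamma_{qj}$ for all $j$ by Lemma~\ref{lem:rules}(c), so they agree. Conversely, suppose that they agree, and let $p\in J_F$. By Lemma~\ref{lem:thom}, we have $\ph{F(z)}=0$ for every sequence $z$ on $[a_p,a_q]$. This segment contains a point $z$ at distance at least $|a_p-a_q|/(2m)$ from all $m$ roots. At this point $|F(z)|\geq(|a_p-a_q|/(2m))^{\deg F}$, so $\gamma_{pq}=0$.
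\end{proof}

\section{Thom systems}\label{sec:thom}

In this section we prove Theorem~\ref{thm:B}, by applying Proposition~\ref{prop:bundle} to one variable at a time.

\subsection{Definition and existence}

\begin{definition}\label{def:thom}
A \emph{Thom system} consists of finite sets $\G_k\subset K[x_0,\dots,x_k]$, for $0\leq k\leq N$, of nonconstant forms $F$ in which $x_k^{\deg F}$ has coefficient $1$. We require the following.
\begin{enumerate}
\item[(T1)] We have $x_k\in\G_k$, and $(\partial F/\partial x_k)/\deg F\in\G_k$ for every $F\in\G_k$ of degree at least $2$.
\item[(T2)] For $k\geq1$, every eliminant of $\prod_{F\in\G_k}F$, viewed as a polynomial in $x_k$, is a $K$-multiple of a product of elements of $\G_0\cup\dots\cup\G_{k-1}$.
\end{enumerate}
Let $Y_k$ be the weighted projective space with a coordinate $y_F$ of weight $\deg F$ for each $F\in\G_0\cup\dots\cup\G_k$. The system defines closed embeddings $\PP^k_K\to Y_{k,K}$, since it contains the variables.
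\end{definition}

\begin{lemma}\label{lem:exist}
After a linear change of variables over $\CC$, every finite set of nonconstant forms in $K[x_0,\dots,x_N]$ is contained, up to scalars, in a Thom system. If the forms are defined over $\CC$, then so is the system.
\end{lemma}

\begin{proof}
We construct $\G_N,\dots,\G_0$ in this order. Suppose that we are given finitely many nonconstant forms in $x_0,\dots,x_k$. After a general $\CC$-linear change of these variables, each form $F$ contains the monomial $x_k^{\deg F}$. We make the forms monic, and we add $x_k$ and all normalized derivatives in $x_k$. This gives $\G_k$. The nonzero eliminants of $\prod_{F\in\G_k}F$ are nonconstant forms in $x_0,\dots,x_{k-1}$, and they are the input for the next step. Later changes of variables involve only $x_0,\dots,x_{k-1}$, so they preserve what has been arranged.
\end{proof}

\begin{remark}\label{rem:size}
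Let $d$ be the sum of the degrees of the given forms, and let $m_k$ be the sum of the degrees in $\G_k$. Then $m_N\leq d^2+1$. With $M=m_k(m_k-1)$, there are at most $M^3$ eliminants, each of degree at most $M^2$. Hence $m_{k-1}\leq M^7+1\leq m_k^{14}$. The system thus has at most $(N+1)(d^2+1)^{14^N}$ elements, however the family degenerates.
\end{remark}

\subsection{Transporting roots}

Let $U$ be a manifold, let $I=[0,1]$, and let $E\to U\times I$ be a bundle with fiber $\CC$ and a multisection $A$. A \emph{transport} is a continuous family of homeomorphisms $\psi_{u,s}\colon E_{u,0}\to E_{u,s}$ with $\psi_{u,0}=\mathrm{id}$ that carry $A(u,0)$ to $A(u,s)$. We use the same term for other compact intervals. A transport is a homeomorphism $E|_{U\times\{0\}}\times I\to E$, since inversion is continuous in the homeomorphism group of $\CC$.

\begin{lemma}\label{lem:transport}
If for every $u$ the spread of $A(u,s)$ is independent of $s$, then a transport exists.
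\end{lemma}

\begin{proof}
For a trivial bundle, we call a transport \emph{bounded} if, locally in $u$, its members are the identity outside a fixed compact set.

We first show that the problem is local. Suppose that there are transports over small products $U'\times I'$ around all points of $U\times I$. By concatenating them, we obtain transports $\psi^j$ over $U_j\times I$ for a locally finite open cover $U_1,U_2,\dots$ of $U$. Take a subordinate partition of unity $\phi_j$, and put $s_j=s\,(\phi_1(u)+\dots+\phi_j(u))$. The composite of the maps
\[
\psi^j_{u,s_j}\circ(\psi^j_{u,s_{j-1}})^{-1}\colon E_{u,s_{j-1}}\to E_{u,s_j},\qquad j=1,2,\dots,
\]
is a transport over $U\times I$. Here the $j$-th map is the identity when $\phi_j(u)=0$. The result is bounded if the local transports are.

It thus suffices to construct a bounded transport for a trivial bundle, locally in $u$. We use induction on the degree $m$ of $A$. Locally there is a continuous family of homeomorphisms of $\CC$ that are the identity outside a fixed disk, and that translate $A(u,s)$ so that its barycenter becomes $0$. We may therefore assume that the barycenter is $0$. This settles the case $m=1$.

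Let $\rho(u)$ be twice the largest modulus of an entry of $A(u,s)$, for $s\in I$. This is a continuous function. Over the open set $U^+=\{\rho>0\}$ the spread is positive, since otherwise $A(u,s)$ would be concentrated at $0$ for all $s$. Over $U^+$ we identify the disk $\{|z|<\rho(u)\}$ with $\CC$, continuously in $u$. Near each point of $U^+\times I$, the multisection splits into multisections of smaller degree that lie in disjoint open disks. Their spreads are lower semicontinuous, and their sum is independent of $s$. Hence each spread is independent of $s$. By induction, applied inside these disks, we obtain bounded local transports, and we glue them as above.

This gives a transport over $U^+\times I$ for which $\psi_{u,s}$ is supported in $\{|z|<\rho(u)\}$. It moves points by at most $2\rho(u)$, so it extends continuously by the identity where $\rho=0$. The extension is a bounded transport.
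\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By Lemma~\ref{lem:exist}, it remains to show that $\PP^k_K\subset Y_{k,K}$ is polar. We use induction on $k$, and we write $\W_k\subset P\times Y_k(\CC)$ for the space from Definition~\ref{def:polar}. For $k=0$ we have $\W_0=P$, and there is nothing to prove.

Let $k\geq1$ and $B=\W_{k-1}$. By induction, $B\cong B^0\times[0,\epsilon]$. Comparing with the part where $h=\epsilon$, we find that $B^0\cong S^1\times\PP^{k-1}(\CC)$. So $B$ is a manifold with boundary, and $B^0\subset\partial B$.

\emph{Step 1: the center of projection.}
Let $o\in Y_k(\CC)$ be the image of $(0:\dots:0:1)$. It has $y_F=1$ for $F\in\G_k$, and $y_F=0$ for the other $F$. We claim that a point of $\W_k$ with $y_{x_j}=0$ for all $j<k$ lies in $P\times\{o\}$. This is clear if $h>0$. If $h=0$, we write the point as a limit of dequantized points $x$. We may assume that $x_l=1$ for a fixed $l$ and that $|x_j|\leq1$ for all $j$. All $\delta_h(F(x))$ are then bounded, so a subsequence converges to a representative of our point with $y_{x_l}=1$. Hence $l=k$, and $\ph{x_j}=0$ for $j<k$. Every term of an $F$ that involves one of these $x_j$ then has phase zero, and the claim follows from Lemma~\ref{lem:rules}(c).

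\emph{Step 2: the bundle.}
Let $E=\W_k\setminus(P\times\{o\})$. Forgetting the coordinates in $\G_k$ defines a map $E\to B$. By Step 1, the charts $y_{x_j}=1$ with $j<k$ cover $E$. In such a chart, a point of $B^+$ is given by $(\zeta,h)$ and a point $(x_0,\dots,x_{k-1})$ with $x_j=1$. The elements of $\G_k$ become monic polynomials in $z=x_k$, and $E$ is the space defined before Proposition~\ref{prop:bundle}. Condition (H1) is (T1).

By (T2), for every eliminant $c$ the function $\delta_h(c)$ is either zero, or a nowhere zero continuous function on $P$ times a monomial in the coordinates of $Y_{k-1}$. This gives (H2). It also shows that the vanishing of $\delta_h(c)$ at $b\in B$ depends only on the orbit of $b$.

Proposition~\ref{prop:bundle} now shows that $E\to B$ is a bundle with fiber $\CC$. The multisections $A_F$ from different charts agree over the dense set $B^+$, so they glue. The spread of $A=\sum_{F\in\G_k}A_F$ depends only on the orbit in $Y_{k-1}$. It is therefore constant along the paths of the trivialization of $B$.

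\emph{Step 3: the trivialization.}
Lemma~\ref{lem:transport} gives a homeomorphism $\Phi\colon E|_{B^0}\times[0,\epsilon]\to E$ that lifts the trivialization of $B$ and preserves $A$. Over each path in $B$, the distinct entries of $A$ move along disjoint continuous paths. By continuity, the multiplicity of $A_F$ along each of them is constant. Hence $\Phi$ preserves the set $\{y_F=0\}$ for every $F\in\G_k$. It preserves the zero sets of the other coordinates by induction.

Finally, $\W_k^0\times[0,\epsilon]$ and $\W_k$ are compact spaces over $P$, obtained from the source and target of $\Phi$ by adding the section $P\times\{o\}$. A sequence tends to $(p,o)$ exactly when it leaves every compact subset of the complement of this section and its image in $P$ tends to $p$. So $\Phi$ extends to a homeomorphism $\W_k^0\times[0,\epsilon]\to\W_k$, whose paths stay in single orbits. \qed

\section{Polar decompositions and angle maps}\label{sec:proofs}

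In this section we deduce the other two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose nonconstant forms that cut out $X$ and the $D_j$, and add the given coordinates of $\PP^N$. By Theorem~\ref{thm:B}, scalar multiples of these forms are among the coordinates of a polar embedding $\PP^N_K\subset Y_K$. Multiplying a coordinate by an element of $K^\times$ changes $\W$ by an orbit-preserving homeomorphism over $P$, so we can remove the scalars. Then $X$ and the $D_j$ are coordinate subvarieties. In particular, $X\subset Y_K$ is polar.

For a sufficiently divisible $e$, the monomials of degree $e$ embed $Y$ into a projective space $\PP^n$. This embedding commutes with $\delta_h$. The zero pattern of these monomials determines that of the coordinates of $Y$, and conversely. Hence $X\subset\PP^n_K$ is polar, and the $D_j$ are coordinate subvarieties of it. If $x_j$ and $x_l$ are original coordinates, then $x_l^e$ and $x_jx_l^{e-1}$ are among the new ones, so the new embedding refines the old one. We conclude by Proposition~\ref{prop:hocol}.
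\end{proof}

\begin{remark}
The angle sets $\Theta_\tau$ are semialgebraic. We can triangulate them from the top of $\mathscr{P}(\Sigma)$ downwards, each one compatibly with the images of the skeleta of those above it. The maps of $\F_\Theta$ are then cellular. The construction and the $f$-vector formula of \cite[Section 6.1]{EH} thus apply, and they give a finite CW structure on $X_t$ itself.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first statement follows from Lemma~\ref{lem:exist}. Let $V\subset O$ be a stratum of a polar embedding over $\CC$, and let $\mathcal V\subset[0,\epsilon]\times O(\CC)$ be the part of $\W$ that lies over $\zeta=1$ and in the orbit $O$. Then $\mathcal V$ is the closure of $\{(h,\delta_h(x)):h>0,\ x\in V\}$, and it is homeomorphic to $V\times[0,\epsilon]$ over $[0,\epsilon]$. On the torus $O$, the maps $\delta_s$ extend continuously to $\delta_0=\ang$. The maps
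\[
(h,y)\mapsto(sh,\delta_s(y)),\qquad0\leq s\leq1,
\]
preserve $\mathcal V$ and all angles, and they retract $\mathcal V$ onto $\{0\}\times\overline\Theta$.

Let $\Omega$ be an open subset of the compact torus, and let $\mathcal V_\Omega\subset\mathcal V$ be the set of points with angle in $\Omega$. It deformation retracts onto $\overline\Theta\cap\Omega$. An open subset of $V\times[0,\epsilon]$ is weakly equivalent to its part with $h>0$, since compact subsets can be pushed slightly inwards. For $\mathcal V_\Omega$, this part is $(V\cap\ang^{-1}\Omega)\times(0,\epsilon]$. Hence
\begin{equation}\label{eq:local}
\ang\colon V\cap\ang^{-1}\Omega\longrightarrow\overline\Theta\cap\Omega
\end{equation}
is a weak equivalence for every $\Omega$. In particular, so is $V\to\overline\Theta$.

Triangulate the compact torus compatibly with $\Theta$. Every point of $\Theta$ has arbitrarily small open stars $\Omega$, in subdivisions that have this point as a vertex. For these, both $\Theta\cap\Omega$ and $\overline\Theta\cap\Omega$ are contractible. By \eqref{eq:local}, the map $V\to\Theta$ is then a weak equivalence over each member of a basis of the topology of $\Theta$. By McCord's theorem \cite[Theorem 6]{McC}, it is a weak equivalence. All three spaces are semialgebraic, so the maps are homotopy equivalences.

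Finally, for a Kummer covering of $V$, the two maps are pullbacks of those for $V$ along a finite covering of $\overline\Theta$. They are therefore homotopy equivalences as well.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we give two explicit classes of polar embeddings. We then compare our range with that of rational tropical manifolds, and we show that cofinality cannot be improved to all sufficiently fine embeddings.

\begin{example}[Curves of derivatives]
For $N=1$, condition (T2) is automatic, because every eliminant is a multiple of a power of $x_0$. So for every nonconstant $F\in K[x]$, the projective line with affine coordinates $x,F,F',\dots,F^{(\deg F-1)}$ is polar.

For instance, $F=x^3+3x+1$ gives, up to scaling, the curve $V\subset(\CC^\times)^3$ parametrized by $(x,\,x^2+1,\,x^3+3x+1)$. Its angle map contracts the positive real axis, and it is a homotopy equivalence by Theorem~\ref{thm:C}. This curve is not a Kummer covering of a line. Indeed, its stabilizer in the torus is trivial, so it would have to be a line itself. But it has seven punctures, and a line in $(\CC^\times)^3$ has at most four.
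\end{example}

\begin{example}[Cyclic plane curves]
Let $G\in K[x_0,x_1]$ be any form of degree $m$ that is monic in $x_1$. Its roots may be repeated, and they may collide at $t=0$. Let $\G_0=\{x_0\}$, let $\G_1$ consist of $x_1$, $G$ and the normalized derivatives of $G$ in $x_1$, and let
\[
\G_2=\{x_2,\ x_2^2,\ \dots,\ x_2^{m-1},\ x_2^m-G\}.
\]
The roots at the top level are $0$ and the $m$-th roots of $G$. By homogeneity and symmetry, every eliminant is a constant multiple of a power of $G$, so this is a Thom system. The curve $x_2^m=G(x_0,x_1)$ therefore has a polar decomposition once we add the derivatives of $G$ as coordinates. For the Fermat curve these derivatives are monomials, so nothing has to be added.
\end{example}

\begin{example}[Curves without automorphisms]\label{exa:curve}
Let $C$ be a smooth projective curve of genus at least $3$ without nontrivial automorphisms. Theorem~\ref{thm:A} applies to the constant family $C_K$. On the other hand, no embedding makes a dense open subset of $C_K$ a rational tropical manifold. Otherwise \cite[Section 2.4]{EH} would give a regular model in which every component of the special fiber is birational to a component of a Kummer covering of a line. This model dominates the constant one, so one of the components is $C$. Then $C$ would be a Galois covering of $\PP^1$, and it would have a nontrivial automorphism.
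\end{example}

\begin{example}[Refinements that are not polar]\label{exa:sharp}
Take any embedding of $\PP^1_K$, given by nonzero polynomials $y_0,\dots,y_n$ in an affine coordinate $x$. Choose $a\in\CC$ with $y_j(a)\neq0$ for all $j$. For a large integer $L$, the values $y_j(a+t^L)$ and $y_j(a-t^L)$ have the same leading term. We now refine the embedding, using as coordinates all products $y_jy_l$ together with $(x-a)^2-t^{2L}$. The zero set $D$ of the last coordinate is a finite coordinate subvariety. Its two points $a\pm t^L$ give the same point of $\Ph(D)$, so $\Ph(D)$ has fewer points than $D_t$. Every embedding of $\PP^1_K$ thus has a refinement for which the polar decomposition fails, as well as one for which it holds.
\end{example}

\end{document}
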